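\documentclass[prd,nofootinbib,fleqn,tightenlines,preprint]{revtex4}
\usepackage{amsmath}\usepackage{amsfonts}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}

\title{Flavor-dependent relativity, interactions, and neutrino velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Flavor-dependent deformed Lorentz transformations have been proposed as a way to make the muon-neutrino superluminal without a preferred frame. That proposal worked to leading order, neglected masses, and had no interactions. We determine, to all orders and for arbitrary masses, every analytic flavor-dependent kinematics which conserves total four-momentum in the presence of spectators and obeys the relativity principle for multi-step processes. Each is given by a single Lie group of constant curvature, written in flavor-dependent coordinates. Arbitrary flavor-dependent dispersion relations can be accommodated, and each model has an interacting worldline theory with exact Lorentz and translation invariance. In this theory, however, the flavor-dependent scales drop out of all clock readings, and no signal, however relayed, arrives ahead of light. Also derived is an all-order form of the ``golden rule'' for deformed kinematics.
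\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

OPERA's 2011 claim of a superluminal muon-neutrino~\cite{OPERA2011} has been withdrawn. A later measurement by the same collaboration gave~\cite{OPERA2013}
\beq\label{eq:OPERA}
-1.8\times 10^{-6} < (v_{\nu_\mu}-c)/c < 2.3\times 10^{-6}
\quad (90\%\;\text{C.L.}).
\eeq
A theoretical question from that period remains. Can one flavor outrun light, and another not, if all inertial observers are equivalent?

Lorentz transformations which are deformed rather than broken~\cite{AFKS2011} avoid the energy losses found by Cohen and Glashow~\cite{CohenGlashow2011}. Klinkhamer~\cite{Klinkhamer2012} made the deformation depend on the flavor $f=e,\mu,\tau$, taking (with $c=1$ from now on)
\beq\label{eq:disp}
C_f(p)\equiv E^2-\mathbf{p}^2-2\,E^2\,\mathbf{p}^2/M_f^2=m_f^2\,.
\eeq
He gave boost generators to order $1/M_f^2$, neglected the masses, and inferred superluminal velocities for the muon-neutrino and the muon. The interacting theory was left open.

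Later work has gone in three directions. First, particle-dependent conservation laws were constructed~\cite{AC2011b} and analyzed systematically at first order~\cite{CCRomeo2014}. All-order examples were obtained by mapping several species into one algebra~\cite{Mixing2019}. Second, a maximally symmetric momentum space was shown to give a relativistic kinematics, with boosts and translations identified as isometries of a postulated metric~\cite{GM2011,AGP2013,CCR2019}. Third, flight times were studied in the relative-locality framework~\cite{RL2011}. Depending on the model and the prescription, a delay was found~\cite{FS2011,AAKRT2011,GPP2026} or not~\cite{CCR2018,CCRR2022}. A modified one-particle dispersion relation cannot settle the matter by itself~\cite{SMF2026}.

Here, we solve the flavor problem under three postulates, none of which mentions a metric or restricts the form of the boosts. Section~\ref{sec:Exact} recalls the simplest exact version of \eqref{eq:disp}. Section~\ref{sec:General} finds all solutions of the postulates, which supplies the converse of the constructions in Refs.~\cite{Mixing2019,CCR2019}. Section~\ref{sec:Interacting} gives the interacting theory, for any number of loops. Section~\ref{sec:Flight} shows that the answer to the opening question is then negative.

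\section{Exact neutrino Ansatz}
\label{sec:Exact}

The square of a four-vector is taken with $\eta=\text{diag}(1,-1,-1,-1)$. For $\mathbf{p}^2<M_f^2/2$, define
\beq\label{eq:pi}
\pi_f(p)=\big(\xi_f\,E,\;\mathbf{p}\big)\,,\qquad
\xi_f=\big(1-2\,\mathbf{p}^2/M_f^2\big)^{1/2}\,,
\eeq
so that $C_f=\pi_f^2$. Linear boosts of $\pi_f$ give
\beq\label{eq:boosts}
\delta_j E=p_j\,\big(1+2E^2/M_f^2\big)/\xi_f\,,\qquad
\delta_j p_k=\delta_{jk}\,\xi_f\,E\,.
\eeq
These generators leave \eqref{eq:disp} exactly invariant for any mass, and their expansion reproduces those of Ref.~\cite{Klinkhamer2012}. Conservation of $\sum\pi$ is covariant and reduces at leading order to the law of Ref.~\cite{AFKS2011}. The massless group velocity is
\beq\label{eq:group-velocity}
dE/d|\mathbf{p}|=\xi_f^{-3}=1+3\,\mathbf{p}^2/M_f^2+\ldots>1\,.
\eeq

This construction is the familiar one of Refs.~\cite{MS2003,JV2003}. It invites the objection that special relativity has merely been rewritten~\cite{SU2003}. The real issue is whether a less obvious conservation law can make the scales $M_f$ physical.

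\section{Most general Ansatz}
\label{sec:General}

Consider any number of species $a$, with additively conserved charges $q_a$. One species, the photon $\gamma$, is neutral. Neutrino mass eigenstates count as species, and flavor need not be among the conserved charges. Each species has a mass shell $C_a(p)=m_a^2$, with $C_a(p)=p^2+\text{O}(p^3)$.

A state is a list $w=a_1\ldots a_n$ with momenta $p_1,\ldots,p_n$. The list is ordered, because a deformed addition law need not be commutative. All functions are taken to be real-analytic near zero momentum. As usual in this subject, covariance and conservation conditions are imposed as identities for small momenta, on or off shell. The postulates are as follows.

\begin{itemize}
\item[P1.] \emph{Conservation.} Each list has a total momentum $\Pi_w=\sum_i p_i+\text{O}(p^2)$. The conservation law for a reaction $w\to w'$ between lists of equal charge is $\Pi_w=\Pi_{w'}$. This law implies $\Pi_{w_Lww_R}=\Pi_{w_Lw'w_R}$ for any spectators $w_L,w_R$ whose momenta are unchanged.
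\item[P2.] \emph{Relativity of a reaction.} The Lorentz algebra acts on the momenta of each list by vector fields $\mathcal{N}^w$ whose leading terms are the usual generators. They leave every $C_{a_i}(p_i)$ invariant and preserve the conservation laws.
\item[P3.] \emph{Relativity of a process.} A reaction with spectators is transformed into a reaction with the same spectators. That is, the generators preserve the joint conditions that $\Pi_w=\Pi_{w'}$ and that the momenta of $w_L,w_R$ are unchanged.
\end{itemize}
The boost of one particle may depend on the momenta and flavors of all the others.

\medskip\noindent
\textbf{Result 1.} \emph{P1 holds if and only if there are a four-dimensional local Lie group $G$ and maps $\varphi_a(p)=p+\text{O}(p^2)$ into $G$ such that
\beq\label{eq:product}
\Pi_w=g_1\,g_2\cdots g_n\,,\qquad g_i=\varphi_{a_i}(p_i)\,,
\eeq
up to a redefinition of the total momentum in each charge sector.}

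\medskip
Clearly, \eqref{eq:product} satisfies P1. For the converse we adapt a classical argument on generalized associativity~\cite{ABH1960}. By P1, the total momentum of two concatenated lists depends only on their charges and total momenta. This defines an associative operation $\oplus$ on total momenta labeled by charge. It is analytic, since each $\Pi_w$ has rank four, and $x\oplus y=x+y$ to first order.

Let $0_q$ be the zero momentum of charge $q$, so that $0_q\oplus 0_{q'}=0_{q+q'}$, and write $o=0_0$. In the neutral sector, the maps $x\mapsto x\oplus o$ and $x\mapsto o\oplus x$ are idempotent and invertible, hence equal to the identity. Inverses exist by the implicit function theorem. The neutral sector is therefore a local Lie group $G$ with unit $o$.

The map $\lambda_q(g)=g\oplus 0_q$ identifies $G$ with the sector of charge $q$. Define $\beta_q$ by $0_q\oplus g=\beta_q(g)\oplus 0_q$. Associativity makes $\beta_q$ a homomorphism of $G$. Its differential at $o$ is the identity, so $\beta_q$ is the identity. Hence
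\beq
\lambda_q(g)\oplus\lambda_{q'}(h)=\lambda_{q+q'}(gh)\,,
\eeq
and \eqref{eq:product} follows with $\varphi_a=\lambda_{q_a}^{-1}\circ\Pi_a$.

One consequence is immediate. The antisymmetric part of the bilinear term in $\Pi_{ab}(p,p')$ is half the Lie bracket of $G$, whatever $a$ and $b$ are. Two species therefore cannot obey $\kappa$-Poincar\'e addition laws with different $\kappa$. The two-scale example of Refs.~\cite{AC2011b,CCRomeo2014} has no completion obeying P1.

Now extend $\eta$ from $o$ to a left-invariant metric on $G$. Let $\Exp$ be the exponential map of this \emph{metric} at $o$, and $\Log$ its inverse. Let $D(y,y')$ be the squared geodesic distance, and put $\sigma(g)=D(o,g)=(\Log g)^2$. Left invariance and the Gauss lemma give
\beq\label{eq:Gauss}
D(y,y')=\sigma(y^{-1}y')\,,\qquad (\nabla\sigma)^2=4\,\sigma\,.
\eeq

\medskip\noindent
\textbf{Result 2.} \emph{Assume P1. (a) Generators obeying P2 exist if and only if, for each species,
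\beq\label{eq:shell}
C_a(p)=F_a\big(\sigma(\varphi_a(p))\big)\,,\qquad F_a(s)=s+\text{O}(s^2)\,.
\eeq
(b) Generators obeying both P2 and P3 exist if and only if, in addition, the metric of $G$ has constant curvature $K$.}

\medskip
We first derive \eqref{eq:shell} from P2. Put $c_a=C_a\circ\varphi_a^{-1}$ and consider the reaction $a\gamma\to a$, with group momenta $(g,k)\to gk$. A generator $\mathcal{N}^{a\gamma}$ leaves $c_a(g)$, $c_\gamma(k)$, and $c_a(gk)$ invariant. Expand its $k$-component as $Y(g)+B(g)\,k+\text{O}(k^2)$. Invariance of $c_\gamma=k^2+\text{O}(k^3)$ gives $Y=0$ at first order in $k$ and $k\cdot Bk=0$ at second order. So $B$ is antisymmetric, and covariance of the reaction shows that the $g$-component at $k=o$ is $\mathcal{N}^a$.

Next, expand $c_a(gk)-c_a(g)=V(g)\cdot k+\text{O}(k^2)$. Invariance of this difference gives $\mathcal{N}^aV=BV$, and hence $\mathcal{N}^a(V^2)=0$. Since $k\mapsto gk$ is a left translation, $V^2=(\nabla c_a)^2$.

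Every invariant of the six generators $\mathcal{N}^a$ is a function of $c_a$. Indeed, its lowest Taylor term is Lorentz invariant in the usual sense, and so is a multiple of some $(p^2)^n$. Subtracting that multiple of $c_a^n$ and repeating gives a power series in $c_a$. The series converges, as one sees on the energy axis, where $c_a$ is the square of an analytic coordinate. Therefore
\beq\label{eq:golden}
(\nabla c_a)^2=H_a(c_a)\,,\qquad H_a(s)=4s+\text{O}(s^2)\,.
\eeq
The function $\Phi(s)=\big(\int_0^s dt/\sqrt{H_a(t)}\,\big)^2=s+\text{O}(s^2)$ is analytic, and $U=\Phi(c_a)$ obeys $(\nabla U)^2=4U$. Suppose $U-\sigma$ has a lowest nonzero Taylor term $U_n$, necessarily of degree $n\geq3$. By \eqref{eq:Gauss},
\beq
\nabla(U-\sigma)\cdot\nabla(U+\sigma)=4\,(U-\sigma)\,,
\eeq
whose lowest order reads $4n\,U_n=4\,U_n$. This is impossible. So $U=\sigma$, which is \eqref{eq:shell} with $F_a=\Phi^{-1}$. The converse part of (a) is proved in the Appendix.

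At first order in the deformation, \eqref{eq:golden} gives the golden rules $\alpha_1=-\beta_1$ and $\alpha_2=\gamma_1+\gamma_2-\beta_2$ of Refs.~\cite{AC2011a,CCM2012}, in the notation of Ref.~\cite{CCM2012}. It is their extension to all orders.

For (b), describe a list by its partial products
\beq\label{eq:y}
y_0=o\,,\qquad y_i=g_1\cdots g_i\,.
\eeq
Take three photons. By P2, the generators preserve $\sigma(g_i)$ and $\sigma(g_1g_2g_3)$. By P3, applied to $\gamma\gamma\to\gamma$ with one spectator, they also preserve $\sigma(g_1g_2)$ and $\sigma(g_2g_3)$. Thus all six $D_{ij}=D(y_i,y_j)$ are invariant. In normal coordinates at $o$, the standard expansion is
\beq
D(x,y)=(x-y)^2+\rho(x,y)+\text{O}(5)\,,\qquad
\rho(x,y)=-\tfrac13\,R_{\mu\alpha\nu\beta}\,x^\mu y^\alpha x^\nu y^\beta\,,
\eeq
with $R$ the Riemann tensor at $o$. Hence the following combination is invariant:
\begin{align}
&D_{01}+D_{12}+D_{23}+D_{03}-D_{02}-D_{13}\nonumber\\
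&\quad=(y_1-y_2+y_3)^2+\rho(y_1,y_2)+\rho(y_2,y_3)-\rho(y_1,y_3)+\text{O}(5)\,.
\end{align}
Apply a generator, keep the terms of degree four, and set $y_2=y_1+y_3$. The first term on the right has zero gradient there, so the nonlinear parts of the generator drop out. The linear part is tangent to the set $y_2=y_1+y_3$, on which the three curvature terms add up to $\rho(y_1,y_3)$.

It follows that $\rho$ is Lorentz invariant. Being quadratic in each argument and zero for $x=y$, it is a multiple of $x^2y^2-(x\cdot y)^2$. The sectional curvature is thus constant at $o$, and everywhere by left invariance.

Conversely, if the curvature is constant, $\Exp\circ\Lambda\circ\Log$ is a local isometry for each Lorentz transformation $\Lambda$. Let it act on all the $y_i$, as in Ref.~\cite{CCR2019} for two particles. It preserves $\sigma(g_i)=D(y_{i-1},y_i)$. Conservation laws and spectator conditions are equalities between points $y_i$, so they are preserved too. This gives P2 and P3 and completes the proof of (b).

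The simplest example is $G=\mathbb{R}^4$, with $K=0$. Another is the $\kappa$-Poincar\'e law
\beq
(E,\mathbf{p})\,(E',\mathbf{p}')=\big(E+E',\;\mathbf{p}+e^{-E/\kappa}\,\mathbf{p}'\big)\,,
\eeq
with metric $dE^2-e^{2E/\kappa}\,d\mathbf{p}^2$ and $K=-1/\kappa^2$. Groups with $K>0$ also exist~\cite{Nomizu1979}.

On any of these groups, the choice $\varphi_f=\Exp\circ\,\pi_f$ realizes \eqref{eq:disp} and \eqref{eq:boosts} exactly, with independent scales $M_f$ and arbitrary masses. The same works for any other dispersion relation, since the Morse lemma provides a $\pi_a=p+\text{O}(p^2)$ with $C_a=\pi_a^2$.

\section{Interacting theory}
\label{sec:Interacting}

Assume P1 and P2, and define the mass $\mu_a$ by $F_a(\mu_a^2)=m_a^2$. A \emph{process} is a finite sequence of reactions, each replacing a nonempty block of adjacent particles by another such block. Its graph, which we take to be connected, has lines $\ell$ and vertices $A$. Flavor conversions and rescatterings are allowed.

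Adjacency is what P1 requires. Suppose a pair could react across a spectator $h$, with its own conservation law and the total momentum both respected. Then $g_1hg_2=g_1'hg_2'$ whenever $g_1g_2=g_1'g_2'$, and the choice $g_2'=o$ shows that $G$ is Abelian. For Abelian $G$, the theory below is special relativity in the variables $\Log g_\ell$, and any graph may be used. For $\kappa$-Poincar\'e, loops with inconsistent orderings are known to violate both momentum conservation and translation invariance~\cite{Chen2013}.

We use the relative-locality action~\cite{RL2011},
\beq\label{eq:action}
S=-\sum_\ell\int_0^1\! ds\,\Big[x_\ell\cdot\dot p_\ell+n_\ell\big(C_\ell(p_\ell)-m_\ell^2\big)\Big]
+\sum_A z_A\cdot\big(\Pi_\text{in}-\Pi_\text{out}\big)_A\,,
\eeq
with Lagrange multipliers $n_\ell$ and $z_A$. The momenta are then constant, on shell, and conserved. For a line running from $A$ to $B$, the remaining equations are
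\beq\label{eq:eom}
\dot x_\ell=n_\ell\,\frac{\partial C_\ell}{\partial p_\ell}\,,\qquad
x_\ell(0)=z_A\cdot\frac{\partial\Pi_{\text{out},A}}{\partial p_\ell}\,,\qquad
x_\ell(1)=z_B\cdot\frac{\partial\Pi_{\text{in},B}}{\partial p_\ell}\,.
\eeq
By \eqref{eq:shell}, the covector $x_\ell(1)-x_\ell(0)$ equals $\tfrac12\alpha_\ell\,d\sigma$ for some number $\alpha_\ell$. Its length is the proper time $\tau_\ell=\alpha_\ell\,\mu_\ell$. In a physical solution, each $\Log g_\ell$ is nonzero, causal, and future-directed, and $\alpha_\ell>0$ on internal lines.

The particles of a list are separated by \emph{gaps}, and we also count one gap at either end. A reaction ends the gaps inside the incoming block and creates those inside the outgoing block. All other gaps persist. Assign to each gap $r$ the product $y_r$ of the group momenta to its left, as in \eqref{eq:y}. By \eqref{eq:product}, $y_r$ is constant during the life of the gap. Call a gap \emph{closed} if it occurs in neither the initial nor the final list.

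Each line $\ell$ has a left gap $L$ and a right gap $R$. Represent it by the geodesic from $y_L$ to $y_R$, with affine parameter in $[0,1]$. For $r=L$ or $R$, let $k_\ell^r$ be the tangent vector at $y_r$. It is future-directed, and $(k_\ell^r)^2=\mu_\ell^2$.

\medskip\noindent
\textbf{Result 3.} \emph{For given conserved on-shell momenta and given $\alpha_\ell$, Eqs.~\eqref{eq:eom} have a solution if and only if, for each closed gap $r$,
\beq\label{eq:closure}
\sum_{\ell\text{ on the left of }r}\alpha_\ell\,k_\ell^r\;=\sum_{\ell\text{ on the right of }r}\alpha_\ell\,k_\ell^r\,,
\eeq
where the sums run over the lines bounding $r$. The solutions then form a four-parameter family. If P3 holds, the theory is also Lorentz invariant, and all relations between proper times and invariant masses depend only on $K$ and the $\mu_a$.}

\medskip
On an external line, \eqref{eq:eom} merely fixes the position of the line. On the internal lines, it is equivalent to
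\beq\label{eq:linear}
\sum_A z_A\cdot\delta\big(\Pi_\text{in}-\Pi_\text{out}\big)_A=\tfrac12\sum_\ell\alpha_\ell\,\delta\sigma(g_\ell)
\eeq
for all variations of the internal momenta. This is a linear system for the $z_A$. It is solvable precisely when the right-hand side vanishes for every variation preserving the conservation laws.

Such a variation induces a well-defined $\delta y_r$ for each gap. It vanishes for gaps which are not closed, as these are fixed by the external momenta. Conversely, arbitrary $\delta y_r$ on the closed gaps give such a variation. Now $\sigma(g_\ell)=D(y_L,y_R)$ has gradients $-2k_\ell^L$ and $2k_\ell^R$ in its two arguments. The solvability condition is therefore \eqref{eq:closure}.

With $I$ internal lines and $N$ vertices, Euler's formula gives $I-N+1$ closed gaps. The system \eqref{eq:linear} thus has rank $4I-4(I-N+1)=4N-4$ and $4N$ unknowns. The remaining four-parameter freedom is translation invariance. (For single $\kappa$-Poincar\'e loops, this invariance was shown in Ref.~\cite{Chen2013}; see also Ref.~\cite{ABBB2014}.)

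Finally, the mass shells, the invariant masses $D(y_r,y_{r'})^{1/2}$, and Eq.~\eqref{eq:closure} involve only the points $y_r$ and the metric. They are preserved by isometries, at fixed $\alpha_\ell$. Under P3, these isometries include the Lorentz transformations, and the metric is locally determined by $K$. This proves Result~3.

Equation \eqref{eq:closure} is a curved-space version of the Landau equations, read as in Coleman and Norton~\cite{CN1965}. Neither the maps $\varphi_a$ nor the group law appear in it. In particular, the scales $M_f$ have disappeared, and the $\kappa$-Poincar\'e scale enters only as $1/\kappa^2$.

The curvature itself is observable. Embed the geometry as the quadric $Y\cdot Y=1/K$ in five dimensions, and define
\beq
s_{ij}=(4/K)\,\sin^2\!\big(\tfrac12\sqrt{K D_{ij}}\,\big)\,,\qquad K\,Y_i\cdot Y_j=1-K s_{ij}/2\,.
\eeq
For a decay into three massless particles, $s_{01}=s_{12}=s_{23}=0$ and
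\beq
\det\big(K\,Y_i\cdot Y_j\big)=\tfrac14\,K^3\,s_{02}\,s_{13}\,\big(s_{03}-s_{02}-s_{13}+\tfrac14K\,s_{02}\,s_{13}\big)\,.
\eeq
The Gram determinant of $Y_0,Y_3$ has the sign of $K$, and their orthogonal complement is negative definite. For $s_{02},s_{13}>0$, the Dalitz plot is therefore bounded by
\beq\label{eq:Dalitz}
s_{02}+s_{13}-\tfrac14K\,s_{02}\,s_{13}\leq s_{03}\,,
\eeq
with equality for collinear decays. This deformation is the same for all flavors.

\section{Time of flight}
\label{sec:Flight}

Following Ref.~\cite{FS2011}, we compare two signals from a common source by the proper time which elapses at the detector between their arrivals. No convention for distant coordinates is then needed. A \emph{chain} is a sequence of lines, each starting where the previous one ends.

\medskip\noindent
\textbf{Result 4.} \emph{Assume P1 and P2. If, in a physical solution, a massless line runs from vertex $A$ to vertex $B$, then every chain from $A$ to $B$ consists of massless lines only.}

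\medskip
Let $\ell_0$ be the massless line and $\Gamma$ the null geodesic of $G$ extending its segment. Take any other chain from $A$ to $B$. At each stage between $A$ and $B$, the list contains $\ell_0$ and exactly one line of the chain. No reaction in this interval involves $\ell_0$, so the chain stays on one side of it. Say this is the right side; the other case is the mirror image.

Let $\mathcal{R}$ be the set of gaps lying between $\ell_0$ and the chain at some stage. Such a gap stays between them for as long as it exists. Both $\ell_0$ and the chain leave the outgoing block at $A$ and enter the incoming block at $B$. So the gap is created at $A$ or later and ended at $B$ or earlier. Every $r\in\mathcal{R}$ is therefore closed. Each line on its left is either $\ell_0$ or has its own left gap in $\mathcal{R}$.

For small momenta, the energy coordinate $y^0$ increases strictly along future-directed causal geodesics, and hence from the left gap of a line to its right gap. We show by induction on $y_r^0$ that all lines bounding $r\in\mathcal{R}$ are represented by segments of $\Gamma$.

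For the lines on the left of $r$, this holds by the definition of $\Gamma$ or by the induction hypothesis. So $y_r$ lies on $\Gamma$, and the left-hand side of \eqref{eq:closure} is a null vector tangent to $\Gamma$. The right-hand side is a positive combination of future-directed causal vectors. Such a combination is null only if all its terms are null and parallel. The lines on the right of $r$ are thus segments of $\Gamma$ as well.

Every line of the chain has its left gap in $\mathcal{R}$. It is therefore a null segment, that is, massless. This proves Result~4.

Now let a source emit a photon at $A$, and a neutrino at $A$ or later. Let a massive detector absorb the photon at $B$. If the neutrino, or any signal relayed from it, reached the detector before $B$, then a massive detector line would lie on a chain from $A$ to $B$. This is excluded. Exchanging the roles shows that light cannot arrive ahead of an unscattered massless neutrino either.

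The massive case can be made quantitative. Let the photon and the neutrino leave the same vertex and bound one closed gap together with the detector, which absorbs the photon first. If $\tau$ is the time read off between the two arrivals and $\hat u$ is the detector's unit tangent at $y_r$, then \eqref{eq:closure} reads
\beq
\alpha_\gamma\,k_\gamma+\tau\,\hat u=\alpha_\nu\,k_\nu\,.
\eeq
In the rest frame of $\hat u$, the baseline is $L=\alpha_\gamma\,k_\gamma\cdot\hat u$ and the neutrino energy is $\epsilon=k_\nu\cdot\hat u$. The space and time components give
\beq\label{eq:velocity}
v_\nu\equiv L/(L+\tau)=\big(1-\mu_\nu^2/\epsilon^2\big)^{1/2}\leq1\,,
\eeq
exactly, for every mass eigenstate and for all $M_f$ and $K$. The same formula holds for the muon, in place of the superluminal velocity predicted in Ref.~\cite{Klinkhamer2012}.

There is no conflict with \eqref{eq:group-velocity}, which is the slope of the coordinate line $x_\ell(s)$. By \eqref{eq:eom}, the ends of that line are displaced from the vertex coordinates, and these displacements cancel the excess. Within the present theory, the measurement \eqref{eq:OPERA} thus places no bound on $M_f$. Likewise, the delays linear in $1/\kappa$ of Refs.~\cite{AAKRT2011,GPP2026}, which are defined through coordinates assigned by translated observers, do not appear in a closed comparison of the above kind.

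These conclusions concern classical worldlines, without gravity, in the range of momenta where the analytic description applies. We have not constructed a quantum field theory for $K\neq0$. Nonassociative addition laws are not covered, because they violate P1. Within this setting, a flavor-dependent limiting velocity requires giving up either the conservation of total momentum (P1) or the relativity principle (P2).

\begin{appendix}
\section{SINGLE-REACTION ANSATZ}
\label{sec:App}

Here we prove that \eqref{eq:product} and \eqref{eq:shell} allow for generators obeying P2, for any $G$. The idea of obtaining boosts from a multiparticle change of variables is that of Ref.~\cite{CCR2016}, where it was carried to second order. We shall construct analytic Lorentz matrices $\Lambda_{1,2}(g,h)$, equal to $1$ at $g=h=o$, such that
\beq\label{eq:two-body}
\Log(gh)=\Lambda_1\Log g+\Lambda_2\Log h\,.
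\eeq
Iterating \eqref{eq:two-body} gives coordinates $P_i=g_i+\text{O}(2)$ on the momenta of any list, with
\beq
P_i^2=\sigma(g_i)\,,\qquad \sum_iP_i=\Log(g_1\cdots g_n)\,.
\eeq
Linear Lorentz transformations of the $P_i$ then obey P2. The construction has three steps.

\emph{Step 1.} Let $Z$ and $W$ be analytic four-vector functions which vanish at the origin, have the same linear part of rank four, and obey $Z^2=W^2$. Then $W=\Lambda Z$ for an analytic Lorentz matrix with $\Lambda(0)=1$.

To see this, use $s=W+Z$ as four of the coordinates and put $d=W-Z$. Differentiating $s\cdot d=0$ gives $s^\nu(\partial_\nu d_\mu-\partial_\mu d_\nu)=(1+s\cdot\partial)\,d_\mu$. Hence $d=\Omega s$, with the antisymmetric matrix
\beq
\Omega_{\mu\nu}(s)=\int_0^1 dt\;t\,\big(\partial_\nu d_\mu-\partial_\mu d_\nu\big)(ts)\,,
\eeq
the other coordinates being held fixed. This matrix vanishes at the origin, and we take $\Lambda=(1-\Omega)^{-1}(1+\Omega)$.

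\emph{Step 2.} Use $u=-\Log(g^{-1})$ and $v=\Log h$ as coordinates on $G\times G$. By \eqref{eq:Gauss}, $u^2=\sigma(g)$, so Step~1 gives $u=\Lambda_0\Log g$. Define $\Delta$ by
\beq
\sigma(gh)=D(g^{-1},h)=(u+v)^2+\Delta(u,v)\,.
\eeq
When $u$ and $v$ are parallel, $g^{-1}$ and $h$ lie on one geodesic through $o$. By the Gauss lemma, $\Delta$ and its first derivatives then vanish. We claim that
\beq\label{eq:square}
\Delta=\sum_{I,J}\Delta^{IJ}(u,v)\,m_I\,m_J\,,
\eeq
where the $m_I$ are the six components of $u\wedge v$ and the $\Delta^{IJ}$ are analytic.

Let $\mathcal{I}$ be the ideal generated by the $m_I$. Modulo $\mathcal{I}$, one may replace $u_\mu v_\nu$ by $u_\nu v_\mu$. So a polynomial which is homogeneous in $u$ and in $v$, and vanishes at $u=v$, lies in $\mathcal{I}$.

Each such bihomogeneous Taylor term $T$ of $\Delta$ vanishes at $u=v$, together with its derivatives. Thus $T=b^{\mu\nu}u_\mu v_\nu$, with $b$ antisymmetric and bihomogeneous, and $b^{\mu\nu}(z,z)\,z_\nu=0$. Exactness of the Koszul complex gives $b^{\mu\nu}(z,z)=c^{\mu\nu\lambda}(z)\,z_\lambda$, with $c$ totally antisymmetric. Subtract from $b$ a polynomial $\tilde c^{\,\mu\nu\lambda}u_\lambda$ or $\tilde c^{\,\mu\nu\lambda}v_\lambda$ of the same bidegree, with $\tilde c$ totally antisymmetric and $\tilde c(z,z)=c(z)$. This leaves $T$ unchanged and makes $b$ vanish at $u=v$. Hence $b\in\mathcal{I}$ and $T\in\mathcal{I}^2$. By Krull's intersection theorem, a convergent series lies in an ideal if all its Taylor terms do. This proves \eqref{eq:square}.

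\emph{Step 3.} Choose Lorentz generators $t^I$ with $u\cdot t^Iv=m_I$. For unknown functions $X^{IJ}(u,v)$, put $X^J=\sum_IX^{IJ}t^I$ and $\omega=\sum_Jm_JX^J$. Write $e^\omega=1+\omega+\omega\,\chi(\omega)\,\omega$, with $\chi$ entire. Then $u\cdot e^\omega v=u\cdot v+\Delta/2$, provided that
\beq
X^{IJ}+u\cdot X^I\chi(\omega)\,X^Jv=\tfrac12\,\Delta^{IJ}\,.
\eeq
At $u=v=0$, the left-hand side is just $X^{IJ}$. The implicit function theorem therefore gives an analytic solution. The vectors $Z=u+e^\omega v$ and $W=\Log(gh)$ now have equal squares and equal linear parts. Step~1 gives $W=\Lambda Z$, which is \eqref{eq:two-body} with $\Lambda_1=\Lambda\Lambda_0$ and $\Lambda_2=\Lambda e^\omega$.

It follows that P3 is strictly stronger than P2. For example, $G=\mathbb{R}\times SU(2)$ with its product metric gives a rotation-invariant kinematics in which every single reaction is Lorentz covariant to all orders. Its curvature is not constant, so by Result~2(b) the observers cannot all agree on which particles are spectators.
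\end{appendix}

\end{document}
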